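\documentclass[12pt]{amsart}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Observability of Galois representations]{A short proof of the observability of Galois representations at non-split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{observability, Galois representations, Tate classes, CM fields}
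\subjclass{11G, 14F, 14L}

\begin{abstract}
Y. Andr\'e has stated that the $\ell$-adic monodromy group of a smooth projective variety over a finitely generated field $K$ is observable, hence cut out by Tate classes. We give a short proof in positive characteristic. In characteristic $0$ we give one under a condition on $\ell$, which is empty if $K$ contains no CM field.

We do not prove the remaining case. We show by an example that the reduction to $\Q$ on which it rests in Andr\'e's paper is not valid, and we show that this case contains the semisimplicity conjecture for rigid Calabi--Yau threefolds over number fields.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a finitely generated field $K$ of characteristic $p\geq 0$, with absolute Galois group $G_K$, and a prime $\ell\neq p$. To a smooth projective $K$-variety $X$ of pure dimension $d$, we attach
$$V=H^\ast(\bar X,\Q_\ell),\qquad G_\ell=GL(V),$$
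and the Zariski closure $H_\ell\subset G_\ell$ of the Galois image. The {\it Tate classes} of $X$ are the Galois invariants in the spaces $H^{2j}(\bar X,\Q_\ell(j))$; they span a space $\sT^\ast(X)$. We write $T(X)$ for the conjecture that $\sT^\ast(X)$ is spanned by algebraic classes, and $S(X)$ for the conjecture that $V$ is semisimple.

\medskip B. Moonen \cite{M19} showed that in characteristic $0$, conjecture $T$ for all varieties implies conjecture $S$ for all varieties. Y. Andr\'e \cite[Theorem 2.1]{A23} traced this back to the following statement:

\smallskip\noindent $(\ast)$\quad {\it $H_\ell$ is observable in $G_\ell$; equivalently, an element of $G_\ell$ lies in $H_\ell$ as soon as it fixes the Tate classes of all the powers of $X$.}

\medskip To say when we prove $(\ast)$, we need a definition. If $p=0$, let $k_0$ be the largest subfield of $K$ which is a totally real or CM number field, and let $\iota$ be its complex conjugation.

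\begin{defn}
The prime $\ell$ is {\it split for $K$} if $p=0$ and $\iota$ moves some prime of $k_0$ above $\ell$.
\end{defn}

Our main result is Theorem \ref{T}:

\smallskip\centerline{\it $(\ast)$ holds whenever $\ell$ is not split for $K$.}

\smallskip\noindent This covers every $\ell$ if $p>0$. It covers every $\ell$ if $K$ contains no CM field, for instance if $K$ embeds in $\R$. For any other $K$, it covers a set of primes of positive density, since $\ell$ is not split when its Frobenius in the Galois closure of $k_0$ is complex conjugation. It also gives $(\ast)$, for every $\ell$, for the product of $X$ with its complex conjugate (Corollary \ref{C1}).

\medskip {\it This falls short of the full statement $(\ast)$: we do not prove it at split primes.} The argument of \cite{A23} does not prove it there either. That argument reduces to $K=\Q$ by inducing the representation, and Example \ref{E} shows that observability does not pass from an induced representation back to the original one. We know of no other proof. The missing case would follow from $S(X)$, and for rigid Calabi--Yau threefolds it is equivalent to $S(X)$ (Proposition \ref{P}).

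\medskip As in \cite{A23}, the task is to invert Galois-stable lines. We do this over $K$ itself, so Hilbert irreducibility, the passage to $\Q$ or $\mathbb{F}_q(T)$, the Carlitz--Hayes theory and the geometry of $G_\ell/H_\ell$ are not needed. For $p>0$, Deligne's geometric semisimplicity theorem reduces everything to the fact that a matrix and its transpose have the same eigenvalues. The closest earlier argument is Andr\'e's second proof for $p>0$, which also uses geometric monodromy. For $p=0$, we keep Moonen's idea of using the Hodge--Tate property of characters, and combine it with the classical argument on units of Weil and Serre \cite{W56}, \cite[Ch.~II--III]{S68}.

\section{A criterion for observability}

Let $H\subset G$ be linear algebraic groups over a field $F$ of characteristic $0$. Representations are algebraic and finite-dimensional. We say that a representation of $H$ {\it occurs} if it embeds in the restriction of a representation of $G$. This property is stable under tensor products. Tensor powers of a one-dimensional representation $L$ are written $L^n$.

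\begin{defn}[\cite{BHM}]
The subgroup $H$ is {\it observable} in $G$ if all its representations occur.
\end{defn}

The next lemma is classical (\cite{BHM}; see also \cite[\S 1]{A23}). We include the proof.

\begin{lemma}\label{L1}
Assume that whenever a one-dimensional representation $L$ of $H$ occurs, $L^{-N}$ occurs for some $N\geq 1$. Then $H$ is observable, and it is the isotropy group of a vector in a representation of $G$.
\end{lemma}

\begin{proof}
If $L$ occurs, then so does $L^{-1}=L^{-N}\otimes L^{N-1}$.

Any representation $U$ of $H$ embeds in a sum of copies of $F[H]$, which is a quotient of $F[G]$. Hence $U\cong A/B$, where $B\subset A$ are $H$-stable subspaces of a representation $W$ of $G$. Put $b=\dim B$ and $L=\bigwedge^bB\subset\bigwedge^bW$. The exterior product embeds $L\otimes U$ in $\bigwedge^{b+1}W$. Therefore $U=L^{-1}\otimes(L\otimes U)$ occurs.

Chevalley's theorem provides a line $L=Fx$, in a representation of $G$, whose stabilizer is $H$. Let $y$ span a copy of $L^{-1}$ in another representation of $G$. Then $H$ fixes $x\otimes y$, and any $g$ with $gx\otimes gy=x\otimes y$ stabilizes $L$.
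\end{proof}

In particular, every observable subgroup is an isotropy group.

\begin{rems}\label{R}
$i)$ An open subgroup of an observable subgroup $H$ is observable, since each of its representations is contained in the representation of $H$ which it induces.

\smallskip $ii)$ A proper parabolic subgroup $B$ of a connected closed subgroup $R\subset G$ is not observable in $G$. Indeed $R/B$ is complete and connected, so every vector fixed by $B$ is fixed by $R$.
\end{rems}

\section{Observability and Tate classes}

\subsection{Observability at non-split primes.}
Since Tate classes involve twists, we first say what it means to fix them. A pair $(g,t)\in G_\ell\times\G_m$ acts on $H^\ast(\bar X^n,\Q_\ell(j))=V^{\otimes n}(j)$ by $t^jg^{\otimes n}$. We say that $g$ {\it fixes the Tate classes} if there is a $t$ such that $(g,t)$ fixes $\sT^\ast(X^n)$ for all $n$. Here points are taken in $\bar\Q_\ell$.

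\begin{thm}\label{T}
Assume that $\ell$ is not split for $K$, which is automatic if $p>0$. Then $H_\ell$ is observable in $G_\ell$, and it consists of the elements of $G_\ell$ which fix the Tate classes.
\end{thm}

Let $k$ be the algebraic closure of the prime field in $K$; it is a finite field or a number field. Spread $X$ out to a smooth projective morphism $\sX\to Z$, where $Z$ is a smooth geometrically connected $k$-variety with function field $K$. Then $G_K$ acts on $V$ through its quotient $\pi_1(Z)$, and there is an exact sequence
$$1\to\Delta\to\pi_1(Z)\to G_k\to 1,\qquad \Delta=\pi_1(Z_{\bar k}).$$
We write $\eps$ for the $\ell$-adic cyclotomic character. Besides class field theory, Poincar\'e duality and the Weil conjectures, we use the following two results.

\medskip\noindent (D)\quad {\it The Zariski closure of the image of $\Delta$ in $G_\ell$ has semisimple identity component.} This is \cite[4.2.9]{D71} for $p=0$, and \cite[3.4.1(iii) and 1.3.8]{D80} for $p>0$.

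\medskip\noindent (HT)\quad {\it The $\ell$-adic cohomology of a smooth projective variety over a number field is Hodge--Tate at each place above $\ell$} \cite{F88}, {\it and inertia has finite image on a Hodge--Tate representation whose weights are all zero} \cite[Corollary 1]{Sen}. The Hodge--Tate property is preserved by sums, tensor products, duals and subquotients.

\medskip For $p=0$ we also need a form of the Weil--Serre description of algebraic Hecke characters. It is the only place where the assumption on $\ell$ is used.

\begin{lemma}\label{L2}
Let $k$ be a number field for which $\ell$ is not split. Let $\theta:G_k\to\Z_\ell^\times$ be a continuous character which, for each $v\mid\ell$, agrees with an integral power $\eps^{n_v}$ on an open subgroup of the inertia group at $v$. Then some positive power of $\theta$ is an integral power of $\eps$.
\end{lemma}

\begin{proof}
After replacing $\theta$ by a power, it takes values in the torsion-free pro-$\ell$ group $1+2\ell\Z_\ell$, and it equals $\eps^{n_v}$ on the whole inertia group at each $v\mid\ell$. View $\theta$ as an id\`ele class character. It is trivial on $k_v^\times$ for archimedean $v$ and on $\sO_v^\times$ for finite $v\nmid\ell$, because these groups have finite image. On $\sO_v^\times$ for $v\mid\ell$, it is $N_{k_v/\Q_\ell}^{-n_v}$.

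Fix $\bar\Q\subset\bar\Q_\ell$. For $\tau:k\to\bar\Q$, put $n(\tau)=n_v$, where $v$ is the place induced by $\tau$. Since $\theta$ is trivial on $k^\times$, every unit $u$ of $k$ satisfies $\prod_\tau\tau(u)^{n(\tau)}=1$. Choose any embedding $\bar\Q\subset\C$, and let $c\in G_\Q$ be the corresponding complex conjugation. Taking absolute values, we get
$$\sum_\tau\big(n(\tau)+n(c\tau)\big)\log|\tau(u)|=0\qquad(u\in\sO_k^\times).$$
By Dirichlet's unit theorem, the coefficients do not depend on $\tau$. So, if $m$ is the mean value of $n$,
\begin{equation}\label{eq}
n(\tau)+n(c\tau)=2m\quad\text{for all $\tau$ and all complex conjugations $c$.}
\end{equation}

It follows that $n$ is invariant under products of two complex conjugations. These generate a closed normal subgroup of $G_\Q$, whose fixed field is the union of the totally real and CM fields. Hence $n(\tau)$ depends only on $\tau|_{k_0}$. As $n$ is also invariant under $\Gal(\bar\Q_\ell/\Q_\ell)$, the value $n(\tau)$ depends only on the prime of $k_0$ induced by $\tau$.

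On $k_0$ we have $c\tau=\tau\iota$, which by assumption induces the same prime as $\tau$. Thus \eqref{eq} gives $n(\tau)=m$ for all $\tau$. The character $\theta\eps^{-m}$ is then unramified at every finite place, so it has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $L$ be an $H_\ell$-stable line in a representation $W$ of $G_\ell$. In I and II we show that $L^{-N}$ occurs for some $N\geq1$, so that Lemma \ref{L1} applies. By Zariski density, a $G_K$-equivariant embedding is enough.

\medskip I - {\it The case $p>0$.}

Put $M=W\otimes L^{-1}$. By (D), $\Delta$ acts semisimply on $M$, so $M^\Delta$ and $(M^\vee)^\Delta$ are dual representations of $G_k$. The first contains the trivial line $L\otimes L^{-1}$. So Frobenius has the eigenvalue $1$ on the first, and therefore on the second. Since Frobenius generates $G_k$ topologically, $M^\vee=W^\vee\otimes L$ has a non-zero $G_K$-invariant vector. This means that $L^{-1}$ embeds in $W^\vee$.

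\medskip II - {\it The case $p=0$.}

Let $\chi:\pi_1(Z)\to\Z_\ell^\times$ be the character of $L$. If $d=0$, it has finite order and we are done. Assume $d>0$.

By (D), some positive power $\theta$ of $\chi$ is trivial on $\Delta$, so is a character of $G_k$. Let $z$ be any closed point of $Z$. The restriction of $\theta$ to the open subgroup $G_{k(z)}$ is contained in a tensor construction on $H^\ast(\bar\sX_z,\Q_\ell)$. By (HT), $\theta$ satisfies the hypothesis of Lemma \ref{L2}. Hence $\chi^N=\eps^m$ for some $N\geq1$ and $m\in\Z$.

Let $r=\dim V$. Taking determinants in the Poincar\'e duality $V^\vee\cong V(d)$ gives $\eps^{dr}=(\det V)^{-2}$. Therefore $L^{-Ndr}\cong(\det V)^{2m}$, which is a representation of $G_\ell$.

\medskip III - {\it Tate classes.}

This step uses only the observability of $H_\ell$. The elements which fix the Tate classes form a closed subgroup of $G_\ell$, being the image of a closed subgroup of $G_\ell\times\G_m$. This subgroup contains the Galois image, hence $H_\ell$.

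Conversely, let $(g,t)$ fix all the $\sT^\ast(X^n)$. By the Weil conjectures, a Galois invariant of $V^{\otimes n}(j)$ lies in degree $2j$, so it is a Tate class and is fixed by $(g,t)$. In particular $(g,t)$ respects the isomorphism $V^\vee\cong V(d)$, which is an invariant of $V^{\otimes2}(d)$. Hence $g$ fixes the $H_\ell$-invariants of each space
$$V^{\otimes a}\otimes (V^\vee)^{\otimes b}\cong V^{\otimes(a+b)}(bd).$$
Every representation of $G_\ell$ embeds in a sum of such spaces. So $g$ fixes the vector provided by Lemma \ref{L1}, and $g\in H_\ell$.
\end{proof}

\subsection{Two consequences in characteristic $0$.}
After enlarging $K$, we may take it to be a subfield of $\C$ stable under complex conjugation. We assume this whenever the complex conjugate $X^c$ of $X$ is mentioned.

\begin{cor}\label{C1}
If $X$ comes by base change from a subfield of $K$ which contains no CM field, then $(\ast)$ holds for $X$ and every $\ell$. For arbitrary $X$, it holds for $X\times X^c$ and every $\ell$.
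\end{cor}

\begin{proof}
Base change from a subfield of $K$ replaces the monodromy group by an open subgroup. So the first assertion follows from Theorem \ref{T}, Remark \ref{R} $i)$ and step III above. If $K\subset\R$, the second is a case of the first. Otherwise $X\times X^c$ is the base change of the Weil restriction of $X$ to $K\cap\R$, and the first assertion applies again.
\end{proof}

Andr\'e's deduction of \cite[Corollary 2.4]{A23} now gives the following.

\begin{cor}
Let $p=0$. If $\ell$ is not split for $K$ and $T(X^n)$ holds for all $n$, then $S(X)$ holds. For arbitrary $\ell$, if $T((X\times X^c)^n)$ holds for all $n$, then $S(X)$ holds.
\end{cor}

\begin{proof}
The subgroup of $G_\ell\times\G_m$ which fixes the motivated classes on the powers of $X$ is reductive \cite[\S 4]{A96}. Algebraic classes are motivated, and motivated classes are Tate classes. So if all $T(X^n)$ hold, Theorem \ref{T} identifies $H_\ell$ with the image of this reductive group. For the second assertion, argue in the same way with Corollary \ref{C1}, and note that $V$ embeds in the cohomology of $X\times X^c$.
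\end{proof}

\section{Two remarks on the split primes}

\subsection{The reduction to $\Q$.}
Let $K$ be a Galois number field, $V$ a representation of $G_K$, and $V'$ the induced representation of $G_\Q$. Let $H$ and $H'$ be their monodromy groups. Step $a)$ in the proof of \cite[Theorem 2.1]{A23} infers the observability of $H$ in $GL(V)$ from that of $H'$ in $GL(V')$. Both versions of that step, in the text and in a footnote, rely on $H^0$ being the image of $H'^0$ under the projection $\prod_\sigma GL(V^\sigma)\to GL(V)$.

This makes $GL(V)/H^0$ a quotient of $\big(\prod_\sigma GL(V^\sigma)\big)/H'^0$, but not a subvariety, and a quotient of a quasi-affine variety need not be quasi-affine. The inference fails even for Hodge--Tate representations of geometric origin which have $\Q_\ell(1)$ as a direct summand.

\begin{ex}\label{E}
Take $K=\Q(i)$, $\ell\equiv1\pmod 4$, and the elliptic curve $E:y^2=x^3-2x$, which has complex multiplication by $\Z[i]$. As a $G_K$-module, $V_\ell E$ is the sum of two multiplicatively independent characters $\psi,\psi'$. Complex conjugation exchanges them, and $\psi\psi'=\eps$.

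The point $P=(-1,1)$ has infinite order, since $2P$ has the non-integral abscissa $9/4$. So its Kummer class in $H^1(G_K,V_\ell E)$ is non-zero. After exchanging $\psi$ and $\psi'$ if necessary, we obtain a non-split extension
$$0\to\Q_\ell(\psi)\to U\to\Q_\ell\to0.$$
It is a quotient of the realization of the $1$-motive $[\Z\to E]$ defined by $P$, and it is Hodge--Tate \cite[Example 3.11]{BK}. Put
$$V=\End(U)\oplus\Q_\ell(1).$$

{\it The group $H$ is not observable.} It lies in a Borel subgroup $B$ of $PGL(U)\times\G_m\subset GL(V)$. It maps onto the quotient torus $\G_m^2$ of $B$, because $\psi$ and $\eps$ are independent. It also contains the unipotent radical $\G_a$ of $B$: otherwise it would be a split torus, and would stabilize a second line in $U$. Hence $H=B$, and Remark \ref{R} $ii)$ applies.

\smallskip {\it The group $H'$ is observable.} A character $\chi$ of $H'$ is a subquotient of a tensor construction on $V'$. So its restriction to $G_K$ is a monomial $\psi^a\psi'^b$. This restriction is invariant under complex conjugation, whence $a=b$ and $\chi^2=\eps^{2a}$. All powers of $\eps$ occur, because $\Q_\ell(1)$ is a direct summand of $V'$. So Lemma \ref{L1} applies.
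\end{ex}

\begin{rems}
$i)$ This $V$ is not the cohomology of a smooth projective variety. It is a counterexample to the reduction step, not to $(\ast)$.

\smallskip $ii)$ The extension of $(\ast)$ to mixed motives, asserted in \cite[Remarks 2.3]{A23}, is false as stated, already over $\Q$. Let $U$ be the Kummer extension of $\Q_\ell$ by $\Q_\ell(1)$ attached to $2\in\Q^\times$. The argument above shows that the monodromy group of $\End(U)$ is a Borel subgroup of $PGL(U)$.
\end{rems}

\subsection{The case of rank two.}
The next proposition shows that any proof of $(\ast)$ at split primes must prove semisimplicity outright for certain varieties. It applies to all rigid Calabi--Yau threefolds, for which we know of no proof of $S(X)$ over an arbitrary number field.

\begin{prop}\label{P}
Let $K$ be a number field and $\ell$ any prime. Assume that $d$ is odd, that $U=H^d(\bar X,\Q_\ell)$ has dimension $2$, and that the cohomology in the other degrees is spanned by algebraic classes on $\bar X$. Then $H_\ell$ is observable in $G_\ell$ if and only if $S(X)$ holds.
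\end{prop}

\begin{proof}
Every representation of $H_\ell$ is a subquotient of a representation of $G_\ell$. Under $S(X)$, the group $H_\ell$ is reductive, so such subquotients occur.

Conversely, suppose that $H_\ell$ is observable and that $U$ is a non-split extension of a character $\chi_2$ by a character $\chi_1$. Both properties persist over finite extensions of $K$. So we may assume that $H_\ell$ is connected and that $G_K$ acts on $H^{2j}(\bar X,\Q_\ell)$ by $\eps^{-j}$ for all $j$. Then $H_\ell$ lies in a Borel subgroup $B$ of the connected group
$$R=\{(g,t)\in GL(U)\times\G_m:\ \det g=t^{-d}\}\subset G_\ell,$$
where $t$ acts in degree $2j$ by $t^{-j}$. Since $U$ is not semisimple, $H_\ell$ contains the unipotent radical $\G_a$ of $B$.

By Remark \ref{R} $ii)$, $H_\ell\neq B$. Hence $H_\ell/\G_a$ is a torus of dimension at most $1$, and there is a relation $(\chi_1/\chi_2)^a=\eps^b$ with $(a,b)\neq(0,0)$. Frobenius weights force $b=0$. As $H_\ell$ is connected, we get $\chi_1=\chi_2$.

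We conclude as in \cite[Lemma 2.1]{IZ}. The extension $U\otimes\chi_1^{-1}$ is given by a non-zero homomorphism $G_K\to\Q_\ell$. This homomorphism is unramified above $\ell$ by (HT), and elsewhere by local class field theory. That contradicts the finiteness of the class number.
\end{proof}

\end{document}
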